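\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\mR{{\mathbb R}}
\def\mN{{\mathbb N}}
\def\mE{{\mathbb E}}
\def\mP{{\mathbb P}}
\def\mL{{\mathbb L}}
\def\mH{{\mathbb H}}
\def\mI{{\mathbb I}}
\def\mB{{\mathbb B}}
\def\sF{{\mathscr F}}
\def\sD{{\mathscr D}}
\def\sL{{\mathscr L}}
\def\cM{{\mathcal M}}
\def\cE{{\mathcal E}}
\def\dif{{\mathord{\rm d}}}
\def\e{{\mathrm e}}
\def\leq{\leqslant}
\def\geq{\geqslant}
\DeclareMathOperator*{\esssup}{ess\,sup}
\allowdisplaybreaks

\begin{document}

\title[Singular stochastic Hamiltonian flows]{A short proof of the flow theorem for singular stochastic Hamiltonian systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

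\begin{abstract}
We give a short proof of X. Zhang's theorem on the equation
$$
\dif\dot X_t=b_t(X_t,\dot X_t)\dif t+\sigma_t(X_t,\dot X_t)\dif W_t,
$$
where $\sigma$ is bounded and uniformly non-degenerate, $\nabla\sigma\in L^p$, and $b$ has $2/3$ of a derivative in the position variable in $L^p$, with $p>2(2d+1)$. We obtain all of its conclusions: strong well-posedness, the homeomorphism property, moments of the weak derivative, and the rate of convergence of smooth approximations. By a John--Nirenberg argument, it is enough to show that the distance between two solutions is unlikely to change by one half in a short time. For this the Kolmogorov equation has to be solved only in a small ball, where one Neumann series suffices.
\end{abstract}

\keywords{Stochastic Hamiltonian system, stochastic flow, John--Nirenberg inequality, Krylov's estimate, Zvonkin's transformation.}
\maketitle

\section{Introduction}

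A particle with position $X_t$ and velocity $V_t$, driven by a force $b$ and by a noise of intensity $\sigma$, obeys the stochastic differential equation (SDE)
\begin{equation}\label{SDE}
\dif X_t=V_t\dif t,\qquad \dif V_t=b_t(Z_t)\dif t+\sigma_t(Z_t)\dif W_t,\qquad Z_0=z=(x,v)\in\mR^{2d}.
\end{equation}
Here $Z=(X,V)$, $W$ is a $d$-dimensional Brownian motion, and $b$ and $\sigma$ are Borel functions on $\mR_+\times\mR^{2d}$ with values in $\mR^d$ and $\mR^d\otimes\mR^d$. A \emph{solution} is a continuous adapted process, on any filtered probability space, such that $\int_0^t|b_s(Z_s)|\dif s<\infty$ for all $t$ almost surely and \eqref{SDE} holds. The generator
$$
\sL_t=a_t:\nabla_v^2+v\cdot\nabla_x+b_t\cdot\nabla_v,\qquad a:=\tfrac12\sigma\sigma^*,
$$
contains no second derivative in $x$.

For non-degenerate equations, the study of irregular drifts through the Kolmogorov equation goes back to Zvonkin \cite{Zv}. Krylov and R\"ockner \cite{KR} treated integrable drifts, and Zhang \cite{Zh11} allowed Sobolev diffusion coefficients. For \eqref{SDE}, Chaudru de Raynal \cite{Ch} proved strong well-posedness for H\"older drifts with exponent larger than $2/3$ in $x$, and Wang and Zhang \cite{WZ} weakened this to a H\"older--Dini condition. Fedrizzi, Flandoli, Priola and Vovelle \cite{FFPV} constructed the flow when $\sigma=\mI$ and $b$ is time independent, with more than $2/3$ of an $x$-derivative in $L^p$, $p>6d$. Among recent works, \cite{JKY} treats weak solutions of kinetic equations with critical Morrey drifts, and \cite{LZ} simplifies the construction of flows in the non-degenerate case.

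The endpoint $2/3$, with multiplicative noise, is covered by \cite[Theorem 1.1]{Zh}, and our purpose is to give a simpler proof of that theorem. Fix a smooth probability density $\varrho$ supported in the unit ball of $\mR^{2d}$, and put
$$
\varrho_\delta:=\delta^{-2d}\varrho(\cdot/\delta),\qquad b^n_t:=b_t*\varrho_{1/n},\qquad \sigma^n_t:=\sigma_t*\varrho_{1/n}.
$$
We write $\|\cdot\|_q$ for the norm of $L^q(\mR^{2d})$, and $\mL^q(T):=L^q([0,T]\times\mR^{2d})$. As in \cite{Zh}, the Sobolev function $\sigma_t$ below is taken to be continuous.

\begin{theorem}[Zhang]\label{Main}
Let $p>2(2d+1)$, $K\geq1$ and $\kappa_0<\infty$. Assume that
\begin{gather}
K^{-1}|\xi|\leq|\sigma_t^*(z)\xi|\leq K|\xi|,\qquad t\geq0,\ z\in\mR^{2d},\ \xi\in\mR^d,\label{UE}\\
\sup_{s\geq0}\|\nabla\sigma_s\|_p^p+\int_0^\infty\|(\mI-\Delta_x)^{\frac13}b_s\|_p^p\,\dif s\leq\kappa_0.\label{Reg}
\end{gather}
Then pathwise uniqueness holds for \eqref{SDE}, there is a strong solution $Z_t(z)$ for every $z$, and $Z_t(z)$ can be chosen continuous in $(t,z)$. It has the following properties.
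\begin{enumerate}[{\bf (A)}]
\item Almost surely, $z\mapsto Z_t(z)$ is a homeomorphism of $\mR^{2d}$ for all $t\geq0$.
\item Almost surely, $z\mapsto Z_t(z)$ is weakly differentiable for all $t\geq0$, and
$$
\esssup_z\mE\sup_{t\leq T}|\nabla Z_t(z)|^q<\infty,\qquad q\geq1,\ T>0.
$$
\item If $Z^n$ solves \eqref{SDE} with coefficients $(\sigma^n,b^n)$, then for $q\geq1$, $T>0$ and $n\in\mN$,
$$
\mE\sup_{t\leq T}|Z^n_t-Z_t|^q\leq C\Big(\|b^n-b\|_{\mL^p(T)}^q+n^{(\frac{2d}p-1)q}\Big),
$$
where, $\varrho$ being fixed, $C=C(T,K,\kappa_0,d,p,q)$.
\end{enumerate}
\end{theorem}

Call $(\sigma,b)$ \emph{admissible} if it satisfies \eqref{UE} and \eqref{Reg}. Every part of Theorem \ref{Main} will be deduced from one estimate.

\begin{theorem}\label{Two}
Let $Z$ and $Z'$ be solutions for admissible pairs $(\sigma,b)$ and $(\sigma',b')$, driven by the same Brownian motion and started at $z$ and $z'$. Put
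$$
\ell:=\|b-b'\|_{\mL^p(T)}+\|\sigma-\sigma'\|_{\mL^\infty(T)},\qquad D_t:=|Z_t-Z'_t|+\ell.
$$
For every $q\in\mR$ (assuming $D_0>0$ when $q\leq0$),
$$
\mE\sup_{t\leq T}D_t^q\leq C(T,K,\kappa_0,d,p,q)\,D_0^q.
$$
\end{theorem}

The proof in \cite{Zh} removes the drift on the whole space. It therefore develops a global maximal regularity theory for $\sL_t$, by means of a moving partition of unity, commutator estimates and the method of continuity. It then uses Girsanov's theorem, Khasminskii's estimate, a stability estimate for the Kolmogorov equation, a stochastic Gronwall lemma and exponential martingales.

None of these steps is needed here. Theorem \ref{Two} says that $\log(D_t/D_0)$ has all exponential moments. By an elementary stopping time argument (Lemma \ref{JN}), this follows from the estimate \emph{in probability}
\begin{equation}\label{Goal}
\mP\Big(\sup_{t\leq h}|D_t-D_0|\geq\tfrac12D_0\Big)\leq Ch^\beta,\qquad \beta:=\frac12-\frac{2d+1}p>0.
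\end{equation}
In proving \eqref{Goal} we may discard the paths that leave a small ball, and inside the ball $\sL_t$ is a small perturbation of a Gaussian generator. We may also stop when $D_t$ has changed by $D_0/2$, so no Gronwall argument arises.

Apart from textbook facts, we quote only the $L^p$-estimate for Kolmogorov's operator with \emph{constant} coefficients (Theorem \ref{Model}). This is also the starting point of \cite{Zh} and \cite{FFPV}. No result of \cite{Zh} is used, and we do not discuss its separate theorem on measure-valued solutions.

The individual devices are known. Conditions in probability for bounded mean oscillation were studied by \'Emery \cite{Em}, and L\^e \cite{Le} used John--Nirenberg inequalities to obtain high moments in regularization by noise. The logarithm of the distance and the maximal function are used together by Crippa and De Lellis \cite{CD}. Sections 3 and 4 adapt the perturbation method of Stroock and Varadhan \cite[Chapter 7]{SV}; see \cite{Pr} for localization in the degenerate martingale problem, and \cite[Section 4]{Zh} for a related mollification of the occupation measure. We remove the drift as in \cite{Zv,Zh}, and apply one transformation to both solutions as in \cite{GL}. What we have not found elsewhere is the reduction of the flow theorem to the local estimate \eqref{Goal}.

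Section 2 collects the Gaussian estimates. Section 3 solves the Kolmogorov equation in a small ball, and Section 4 derives Krylov's estimate. Theorems \ref{Two} and \ref{Main} are proved in Section 5, and the John--Nirenberg lemma in the Appendix.

Convention: $A\preceq B$ stands for $A\leq CB$, where $C$ depends only on $d,p,K,\kappa_0$, and on $q$ and $T$ when these occur. In particular $C$ never depends on $h$. Matrices carry the Hilbert--Schmidt norm, and $B_r$ is the ball of radius $r$ about $0\in\mR^{2d}$.

\section{Preliminaries}

Let $h\in(0,1]$ and $\mL^q:=\mL^q(h)$. Let $H^s_p$ denote the Bessel potential spaces and $\Lambda:=(-\Delta_x)^{1/3}$. For functions on $[0,h]\times\mR^{2d}$ put
$$
\|f\|_{\mH}:=\|f\|_{\mL^p}+\|\Lambda f\|_{\mL^p},\qquad
[g]:=\esssup_{t,v}\|g_t(\cdot,v)\|_{H^{2/3}_p(\mR^d)}.
$$
The first norm is equivalent to $\|(\mI-\Delta_x)^{1/3}f\|_{\mL^p}$ and defines a Banach space $\mH$. The set $\sD:=C_c^\infty((0,h)\times\mR^{2d})$ is dense in $\mL^{p/2}$, $\mL^p$ and $\mH$.

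We use four standard facts. Since $\frac23>\frac dp$, the space $H^{2/3}_p(\mR^d)$ is an algebra \cite{Str}. Applying this for each $(t,v)$ gives
\begin{equation}\label{Alg}
\|gf\|_{\mH}\preceq[g]\,\|f\|_{\mH}.
\end{equation}
Next let $g$ be a continuous function on $\mR^{2d}$ with $\nabla g\in L^p$. Since $\frac{11}{12}-\frac dp>\frac23$, the trace theorem \cite[Chapter VI]{St} and interpolation give
\begin{equation}\label{Trace}
\sup_v\|g(\cdot,v)\|_{H^{2/3}_p(\mR^d)}\preceq\|g\|_{H^{11/12}_p(\mR^{2d})}
\preceq\|g\|_p^{\frac1{12}}\big(\|g\|_p+\|\nabla g\|_p\big)^{\frac{11}{12}}.
\end{equation}
Finally, for all $z,z'$ we have Morrey's inequality and the maximal function inequality:
\begin{align}
|g(z)-g(z')|&\preceq\|\nabla g\|_p\,|z-z'|^{1-\frac{2d}p},\label{Mor}\\
|g(z)-g(z')|&\preceq|z-z'|\big(\cM|\nabla g|(z)+\cM|\nabla g|(z')\big).\label{Max}
\end{align}
Here $\cM$ is the Hardy--Littlewood maximal operator, which is bounded on $L^p$. For \eqref{Max} see \cite[Appendix A]{CD}; it holds at Lebesgue points of $g$, hence everywhere in our case.

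Let $\theta_t(x,v):=(x+tv,v)$ be the free flow, which preserves Lebesgue measure. For $y\in\mR^{2d}$ put $f^y_t(z):=f_t(z+\theta_ty)$. If $Z$ is a solution for an admissible pair $(\sigma,b)$, then $Z_t-\theta_ty$ is a solution for $(\sigma^y,b^y)$, and this pair is again admissible. We call this a \emph{Galilean change}.

Given an admissible pair, we freeze $\sigma$ at the origin and define
\begin{equation}\label{G}
(Gf)_t(z):=\int_t^h\mE f_s\Big(\theta_{s-t}z+\int_t^s\theta_{s-s'}\big(0,\sigma_{s'}(0)\dif W_{s'}\big)\Big)\dif s.
\end{equation}
Clearly $G(f^y)=(Gf)^y$, and $G$ commutes with $\Lambda$. For $f\in\sD$, the function $u=Gf$ is smooth in $z$ with bounded derivatives and locally Lipschitz in $t$, and
\begin{equation}\label{Frozen}
\partial_tu+v\cdot\nabla_xu+a_t(0):\nabla_v^2u=-f\quad\text{for a.e. }t.
\end{equation}
Let $G_0$ be the operator \eqref{G} with the constant matrix $K^{-1}\mI$ in place of $\sigma_{s'}(0)$. The following estimate is due to Bramanti, Cupini, Lanconelli and Priola \cite{BCLP} for the first term, and the second term then follows from Bouchut \cite[Theorem 2.1]{Bo}; see also \cite[Section 1]{CZ}.

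\begin{theorem}\label{Model}
For $1<q<\infty$ and $f\in\mL^q$,
$$
\|\nabla_v^2G_0f\|_{\mL^q}+\|\Lambda G_0f\|_{\mL^q}\leq C(d,q,K)\|f\|_{\mL^q}.
$$
\end{theorem}

\begin{lemma}\label{Gauss}
Let $\mB$ be any of $\mL^{p/2},\mL^p,\mH$, and let $\beta$ be as in \eqref{Goal}. Then
\begin{gather}
\|\nabla_v^2Gf\|_{\mB}\preceq\|f\|_{\mB},\qquad\|\nabla\nabla_vGf\|_{\mL^p}\preceq\|f\|_{\mH},\label{G1}\\
\|Gf\|_{\mL^\infty}\preceq h^{2\beta}\|f\|_{\mL^{p/2}},\qquad\|\nabla_vGf\|_{\mL^p}\preceq h^\beta\|f\|_{\mL^{p/2}},\label{G2}\\
\|Gf\|_{\mL^\infty}+\|\nabla_vGf\|_{\mL^\infty}\preceq h^\beta\|f\|_{\mL^p},\label{G3}\\
\|\nabla_xGf\|_{\mL^\infty}+[\nabla_vGf]\preceq h^\beta\|f\|_{\mH}.\label{G4}
\end{gather}
The functions estimated in $\mL^\infty$ are continuous on $[0,h]\times\mR^{2d}$.
\end{lemma}

\begin{proof}
By density we may take $f\in\sD$. This also gives the last assertion.

{\bf (a)} It suffices to treat $G_0$. We use a random shift, an idea found in \cite{KP,MMP}. Let
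$$
\gamma_s:=\big(2a_s(0)-K^{-2}\mI\big)^{1/2},\qquad U_t:=\int_0^t\theta_{t-s}(0,\gamma_s\dif W_s),\qquad \tilde f_s:=f_s(\cdot+U_s).
$$
Since $U_s-\theta_{s-t}U_t=\int_t^s\theta_{s-s'}(0,\gamma_{s'}\dif W_{s'})$, and covariances of independent Gaussian vectors add,
$$
(Gf)_t(z)=\mE\big[(G_0\tilde f)_t(z-U_t)\big].
$$
All the norms in the lemma are invariant under time dependent translations of $z$. So the estimates pass from $G_0$ to $G$ by Minkowski's inequality.

{\bf (b)} The first bound in \eqref{G1} is Theorem \ref{Model}, applied to $f$ and $\Lambda f$. The symbol $\xi_i\eta_j|\xi|^{-2/3}(|\xi|^{2/3}+|\eta|^2)^{-1}$ satisfies the hypotheses of the Marcinkiewicz multiplier theorem \cite[Chapter IV]{St}. Hence
$$
\|\nabla_x\nabla_vG_0f\|_{\mL^p}\preceq\|(\Lambda-\Delta_v)G_0\Lambda f\|_{\mL^p}\preceq\|\Lambda f\|_{\mL^p},
$$
and the second bound follows.

{\bf (c)} For a function $\phi$ on $\mR^{2d}$ put $\phi_t(x,v):=t^{-2d}\phi(t^{-3/2}x,t^{-1/2}v)$ and
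$$
(I_{j,\phi}f)_t(z):=\int_t^h(s-t)^{-j/2}(\phi_{s-t}*f_s)(\theta_{s-t}z)\dif s.
$$
Let $\Gamma$ be the Gaussian density of $K^{-1}(\int_0^1W_s\dif s,W_1)$. By scaling,
$$
G_0f=I_{0,\Gamma}f,\qquad\nabla_vG_0f=I_{1,(\nabla_x+\nabla_v)\Gamma}f,\qquad\nabla_xG_0f=I_{1,\nabla_x\Lambda^{-1}\Gamma}(\Lambda f).
$$
The first two kernels are Schwartz functions. The third is a Riesz transform in $x$ of $(-\Delta_x)^{1/6}\Gamma$, so it belongs to $L^{p'}$, $p'=p/(p-1)$.

Let $\delta=1/q_1-1/q_2\geq0$. We have $\|\phi_t\|_{1/(1-\delta)}=t^{-2d\delta}\|\phi\|_{1/(1-\delta)}$. Young's inequality, first in $z$ and then in $t$, gives
$$
\|I_{j,\phi}f\|_{\mL^{q_2}}\leq Ch^{1-\frac j2-(2d+1)\delta}\|\phi\|_{1/(1-\delta)}\|f\|_{\mL^{q_1}}
$$
whenever the exponent of $h$ is positive. The choices $(j,\delta)=(0,\frac2p)$, $(0,\frac1p)$ and $(1,\frac1p)$ yield all the remaining bounds except the one for $[\nabla_vG_0f]$.

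For that one, let $\phi$ be a Schwartz function. For every $v$,
\begin{align*}
\|(\phi_t*g)(\cdot+tv,v)\|_{L^p(\mR^d)}
&\leq\int_{\mR^d}\|\phi_t(\cdot,v-w)\|_{L^1(\mR^d)}\|g(\cdot,w)\|_{L^p(\mR^d)}\dif w\\
&\leq Ct^{-\frac d{2p}}\|g\|_p.
\end{align*}
Apply this to $g=f_s$ and $g=\Lambda f_s$, and use H\"older's inequality in time. We get
$[\nabla_vG_0f]\preceq h^{\frac12-\frac{d+2}{2p}}\|f\|_{\mH}\leq h^\beta\|f\|_{\mH}$.
\end{proof}

\section{The Kolmogorov equation in a small ball}

Fix an admissible pair $(\sigma,b)$ and a function $\chi\in C_c^\infty(B_2)$ equal to $1$ on $B_1$. For $r\in(0,1]$ define
$$
c_t(z):=\chi(z/r)\big(a_t(z)-a_t(0)\big),\qquad Rf:=c:\nabla_v^2Gf+b\cdot\nabla_vGf.
$$

\begin{lemma}\label{Small}
There are $r,h_0\in(0,\frac14]$, depending only on $d,p,K,\kappa_0$, such that for $h\leq h_0$,
\begin{equation}\label{Abs}
\sup_{t,z}|c_t(z)|\cdot\|\nabla_v^2Gf\|_{\mL^p}\leq\tfrac12\|f\|_{\mL^p},
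\end{equation}
and $R$ has norm at most $\frac12$ on each of $\mL^{p/2}$, $\mL^p$ and $\mH$.
\end{lemma}

\begin{proof}
Since $\|\nabla a_t\|_p\preceq1$, inequality \eqref{Mor} gives, uniformly in $t$ and $r$,
$$
\|c_t\|_\infty\preceq r^{1-\frac{2d}p},\qquad\|c_t\|_p\preceq r,\qquad\|\nabla c_t\|_p\preceq1.
$$
By \eqref{Trace}, $\sup|c|+[c]\preceq r^{1/12}$. By \eqref{Alg} and \eqref{G1}, the first term of $R$ therefore has norm $\preceq r^{1/12}$ on all three spaces. The norms of $b\cdot\nabla_vGf$ in $\mL^{p/2}$, $\mL^p$ and $\mH$ are at most
$$
\|b\|_{\mL^p}\|\nabla_vGf\|_{\mL^p},\qquad\|b\|_{\mL^p}\|\nabla_vGf\|_{\mL^\infty},\qquad C\|b\|_{\mH}[\nabla_vGf],
$$
respectively. By \eqref{G2}--\eqref{G4}, the second term of $R$ has norm $\preceq h^\beta$. Now take $r$ and $h_0$ small.
\end{proof}

From now on $r$ and $h_0$ are fixed and $h\leq h_0$. Put
$$
S:=G(\mI-R)^{-1}=G\sum_{k\geq0}R^k.
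$$
By Lemma \ref{Small}, \emph{all the estimates \eqref{G1}--\eqref{G4} hold with $S$ in place of $G$}. The function $u=Sf$ solves $\partial_tu+\sL_tu=-f$ in $(0,h)\times B_r$. We need this fact only in the form of It\^o's formula.

\begin{lemma}\label{Ito}
Let $Z'$ be a solution for an admissible pair $(\sigma',b')$, possibly different from $(\sigma,b)$, and let $a':=\frac12\sigma'(\sigma')^*$. Let $\tau\leq h$ be a stopping time with $|Z'_t|<r$ for $t<\tau$. Suppose that for some $N<\infty$ and all Borel $g$,
\begin{equation}\label{Occ}
\mE\int_0^\tau|g_s(Z'_s)|\dif s\leq N\|g\|_{\mL^p}.
\end{equation}
Then for $f\in\mL^p$ and $u=Sf$,
\begin{align*}
u_\tau(Z'_\tau)-u_0(Z'_0)={}&\int_0^\tau\big(-f+(a'-a):\nabla_v^2u+(b'-b)\cdot\nabla_vu\big)_s(Z'_s)\dif s\\
&+\int_0^\tau(\nabla_vu\,\sigma')_s(Z'_s)\dif W_s.
\end{align*}
\end{lemma}

\begin{proof}
For $g\in\sD$ and $u=Gg$, the usual It\^o formula and \eqref{Frozen} give
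\begin{equation}\label{Ito0}
\begin{split}
u_\tau(Z'_\tau)-u_0(Z'_0)={}&\int_0^\tau\big(-g+(a'-a(0)):\nabla_v^2u+b'\cdot\nabla_vu\big)_s(Z'_s)\dif s\\
&+\int_0^\tau(\nabla_vu\,\sigma')_s(Z'_s)\dif W_s.
\end{split}
\end{equation}
This step does not use \eqref{Occ}. If $g$ converges in $\mL^p$, then by \eqref{G1} and \eqref{G3} the functions $u$ and $\nabla_vu$ converge uniformly, and the function in the first integral converges in $\mL^p$. So \eqref{Occ} extends \eqref{Ito0} to all $g\in\mL^p$.

Take $g=(\mI-R)^{-1}f$. Almost everywhere on $(0,h)\times B_r$,
$$
g=f+Rg=f+(a-a(0)):\nabla_v^2u+b\cdot\nabla_vu.
$$
By \eqref{Occ}, we may substitute this into \eqref{Ito0}.
\end{proof}

\section{Krylov's type estimate}

In this section $Z$ is an arbitrary solution for $(\sigma,b)$, with a deterministic starting point, and
$$
\zeta:=h\wedge\inf\{t\geq0:|Z_t|\geq r\}.
$$

\begin{theorem}\label{Kry}
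For every Borel function $f$,
\begin{equation}\label{K}
\mE\int_0^\zeta|f_s(Z_s)|^2\dif s\preceq h^{2\beta}\|f\|_{\mL^p}^2,\qquad
\mE\int_0^\zeta|f_s(Z_s)|\dif s\preceq h^\beta\|f\|_{\mL^p}.
\end{equation}
\end{theorem}

\begin{proof}
For $N\in\mN$ let
$$
\tau:=\zeta\wedge\inf\Big\{t:\int_0^t|b_s(Z_s)|\dif s\geq N\Big\},\qquad\mu(g):=\mE\int_0^\tau g_s(Z_s)\dif s.
$$

{\bf (a)} We first check \eqref{Occ}, with a constant that may depend on $N$. Let $g\in\sD$, and take expectations in \eqref{Ito0} with $Z'=Z$. Since $a-a(0)=c$ on $B_r$, \eqref{G3} gives
$$
|\mu(g)|\leq C_N\|g\|_{\mL^p}+\sup|c|\cdot\mu(|\nabla_v^2Gg|).
$$
Apply this to $g^y$, recall that $G(g^y)=(Gg)^y$, and integrate against $\varrho_\delta(y)\dif y$. For bounded Borel $\varphi$ we have $\int\mu(\varphi^y)\varrho_\delta(y)\dif y=\iint\varphi\,m_\delta$, where
$$
m_\delta(s,z):=\mE\big[1_{s<\tau}\,\varrho_\delta(\theta_{-s}(z-Z_s))\big]
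$$
is bounded and integrable. By H\"older's inequality and \eqref{Abs},
$$
\Big|\iint g\,m_\delta\Big|\leq\Big(C_N+\tfrac12\|m_\delta\|_{\mL^{p'}}\Big)\|g\|_{\mL^p},\qquad g\in\sD.
$$
Since $\|m_\delta\|_{\mL^{p'}}$ is finite, duality shows that it is at most $2C_N$. Letting $\delta\to0$, we get $|\mu(g)|\leq2C_N\|g\|_{\mL^p}$ for $g\in\sD$. Thus the measure $\mu$ has a density in $\mL^{p'}$, which is \eqref{Occ}.

{\bf (b)} Let $f$ be bounded with compact support, and $u:=S(|f|^2)$. Lemma \ref{Ito} with $Z'=Z$, and then \eqref{G2}, give
$$
\mu(|f|^2)=\mE\big[u_0(Z_0)-u_\tau(Z_\tau)\big]\preceq h^{2\beta}\big\||f|^2\big\|_{\mL^{p/2}},
$$
uniformly in $N$. Monotone convergence, in $N$ and in $f$, proves the first estimate. The second follows by the Cauchy--Schwarz inequality.
\end{proof}

\begin{corollary}\label{Exit}
If $\|f\|_{\mL^p}\leq1$, then
$$
\mP\Big(\sup_{t\leq h}|Z_t-\theta_tZ_0|\geq\frac r{16}\Big)\preceq h^\beta,\qquad
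\mP\Big(\int_0^h|f_s(Z_s)|\dif s\geq1\Big)\preceq h^\beta.
$$
\end{corollary}

\begin{proof}
After a Galilean change, $Z_0=0$. By \eqref{SDE}, Doob's inequality and \eqref{K},
$$
\mE\sup_{t\leq\zeta}|Z_t|\preceq h+\mE\int_0^\zeta|b_s(Z_s)|\dif s+h^{1/2}\preceq h^\beta.
$$
If $|Z|$ reaches $r/16$ by time $h$, it does so by time $\zeta$. So Markov's inequality gives the first bound. In particular $\mP(\zeta<h)\preceq h^\beta$, and together with \eqref{K} this gives the second.
\end{proof}

\begin{remark}[Restarting]\label{Restart}
Let $Z$ and $Z'$ be solutions for admissible pairs, driven by the same $W$. Our estimates concern only the law of $(Z,Z',W)$, so we may work on its canonical path space. Let $\tau$ be a bounded stopping time. Under almost every regular conditional probability given $\sF_\tau$, the processes $Z_{\tau+\cdot}$ and $Z'_{\tau+\cdot}$ are solutions with deterministic starting points, driven by $W_{\tau+\cdot}-W_\tau$, for the coefficients shifted in time by $\tau$.

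This is the standard conditioning property. Indeed, the equation for $V$ says that $W$ and $M:=V-V_0-\int_0^\cdot b_s(Z_s)\dif s$ are continuous local martingales with
$$
\dif\langle W\rangle_t=\mI\dif t,\qquad\dif\langle M,W\rangle_t=\sigma_t(Z_t)\dif t,\qquad\dif\langle M\rangle_t=2a_t(Z_t)\dif t,
$$
and such properties survive conditioning \cite[Theorem 1.2.10]{SV}. The shifted pairs are admissible. Hence Corollary \ref{Exit} and Lemma \ref{Key} below also hold on $[\tau,\tau+h]$, conditionally on $\sF_\tau$, with the same constants.
\end{remark}

\begin{corollary}\label{Glob}
For $q\geq1$, $T>0$ and every Borel function $f$,
$$
\mE\Big(\int_0^T|f_s(Z_s)|\dif s\Big)^q\preceq\|f\|_{\mL^p(T)}^q.
$$
\end{corollary}

\begin{proof}
We may assume that $f$ is bounded, vanishes after time $T$, and has norm $1$. By Corollary \ref{Exit} and Remark \ref{Restart}, Lemma \ref{JN} applies to $Y_t=\int_0^t|f_s(Z_s)|\dif s$.
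\end{proof}

\section{Proof of Theorem \ref{Main}}

We begin with the estimate \eqref{Goal}.

\begin{lemma}\label{Key}
Let $Z,Z'$ be as in Theorem \ref{Two}, and $h\leq h_0$. Let $D_t=|Z_t-Z'_t|+\ell$, where now $\ell$ is any positive number with $\ell\geq\|b-b'\|_{\mL^p}+\|\sigma-\sigma'\|_{\mL^\infty}$. Then
$$
\mP\Big(\sup_{t\leq h}|D_t-D_0|\geq\tfrac12D_0\Big)\preceq h^\beta.
$$
\end{lemma}

\begin{proof}
Let $A$ be the event in the statement. Let $\Omega_h$ be the event that
$$
|Z_t-\theta_tZ_0|<\frac r{16}\quad\text{and}\quad|Z'_t-\theta_tZ'_0|<\frac r{16}\quad\text{for all }t\leq h.
$$
By Corollary \ref{Exit}, $\mP(\Omega_h^c)\preceq h^\beta$. It remains to estimate $\mP(A\cap\Omega_h)$.

{\bf (a)} Suppose that $D_0\geq r/2$. Since $|\theta_ty-y|\leq t|y|$ and $h\leq\frac14$, on $\Omega_h$ we have
$$
\sup_{t\leq h}|D_t-D_0|<\tfrac r8+hD_0\leq\tfrac12D_0.
$$
So $A\cap\Omega_h$ is empty.

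{\bf (b)} Suppose that $D_0<r/2$. Making the same Galilean change in both equations does not affect $D$ or the condition on $\ell$. So we may assume that $Z_0=0$ and $|Z'_0|<r/2$. Define $\zeta$ and $\zeta'$ for $Z$ and $Z'$ as in Section 4, and put
$$
\tau:=\zeta\wedge\zeta'\wedge\inf\{t:|D_t-D_0|\geq D_0/2\}.
$$
On $\Omega_h$ both paths stay in $B_r$, so $\zeta=\zeta'=h$. Hence $|D_\tau-D_0|=D_0/2$ on $A\cap\Omega_h$. By Markov's inequality it suffices to prove
\begin{equation}\label{L1}
\mE|D_\tau-D_0|\preceq h^\beta D_0.
\end{equation}

Let $u:=Sb$, defined componentwise, and put
$$
J:=\mI+\nabla_vu,\qquad\cE:=(a'-a):\nabla_v^2u+J(b'-b),\qquad m_s:=\cM|\nabla(J_s\sigma_s)|.
$$
By \eqref{G1}, \eqref{G3} and \eqref{G4} for $S$, we have $\|\nabla\nabla_vu\|_{\mL^p}\preceq1$ and
\begin{equation}\label{Bounds}
\|\nabla u\|_{\mL^\infty}\preceq h^\beta,\qquad\|\cE\|_{\mL^p}\preceq\ell\leq D_0,\qquad\|m\|_{\mL^p}\preceq1.
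\end{equation}
Theorem \ref{Kry} holds for $Z'$ as well as for $Z$, with the same $r$. So Lemma \ref{Ito} applies to both. Adding it to the equation for $V'$, we get
$$
V'_\tau-V'_0+u_\tau(Z'_\tau)-u_0(Z'_0)=\int_0^\tau\cE_s(Z'_s)\dif s+\int_0^\tau(J\sigma')_s(Z'_s)\dif W_s.
$$
The same identity holds without primes and without $\cE$. Subtract the two, and use $\dif(X-X')=(V-V')\dif t$ and $|Z_s-Z'_s|\leq2D_0$ for $s\leq\tau$. This gives
\begin{equation}\label{Diff}
|D_\tau-D_0|\leq\big(2h+3\|\nabla u\|_{\mL^\infty}\big)D_0+\int_0^\tau|\cE_s(Z'_s)|\dif s+\Big|\int_0^\tau\Sigma_s\dif W_s\Big|,
\end{equation}
where $\Sigma_s:=(J\sigma)_s(Z_s)-(J\sigma')_s(Z'_s)$. By \eqref{Bounds} and \eqref{K}, the first two terms have expectation $\preceq h^\beta D_0$.

For the last term, \eqref{Max} and $\|\sigma-\sigma'\|_{\mL^\infty}\leq D_0$ give
$$
|\Sigma_s|\preceq D_0\big(1+m_s(Z_s)+m_s(Z'_s)\big)\quad\text{for a.e. }s\leq\tau.
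$$
By It\^o's isometry, \eqref{K} and \eqref{Bounds},
$$
\mE\Big|\int_0^\tau\Sigma_s\dif W_s\Big|^2\preceq D_0^2\,(h+h^{2\beta})\preceq h^{2\beta}D_0^2.
$$
Inserting these bounds in \eqref{Diff} proves \eqref{L1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Two}]
After time $T$, replace both pairs by $(\mI,0)$ and continue the solutions accordingly. Replacing $\ell$ by $\ell+\delta$ and letting $\delta\downarrow0$ at the end, we may also assume that $\ell>0$. Put $Y_t:=\log D_t$. If $|Y_t-Y_s|\geq1$, then $|D_t-D_s|\geq D_s/2$. So by Lemma \ref{Key} and Remark \ref{Restart}, $Y$ satisfies the hypothesis of Lemma \ref{JN}. Therefore
\begin{equation*}
\mE\sup_{t\leq T}(D_t/D_0)^q\leq\mE\exp\Big(|q|\sup_{t\leq T}|Y_t-Y_0|\Big)\preceq1.\qedhere
\end{equation*}
\end{proof}

We use Kolmogorov's criterion in the following form (see \cite[Section 1.4]{Ku}). Let $F$ be a random field on a cube $Q\subset\mR^k$ of side $\rho$, with values in a separable Banach space, and let $q>k$. Suppose that
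\begin{equation}\label{Kol}
\|F(w)\|_{L^q(\Omega)}\leq L,\qquad\|F(w)-F(\bar w)\|_{L^q(\Omega)}\leq L|w-\bar w|/\rho,\qquad w,\bar w\in Q.
\end{equation}
Then $F$ has a continuous version, and this version satisfies $\mE\sup_Q|F|\leq C(k,q)L$.

\begin{proof}[Proof of Theorem \ref{Main}]
It is enough to work on $[0,T]$ for each $T\in\mN$. Pathwise uniqueness is Theorem \ref{Two} with $D_0=0$.

\emph{Existence.} The coefficients $(\sigma^n,b^n)$ are bounded and Lipschitz in $z$, with bounds that are locally $p$-integrable in time. So the strong solutions $Z^n$ exist. By \eqref{Mor},
\begin{equation}\label{Sn}
\sup_{t,z}|\sigma^n_t(z)-\sigma_t(z)|\preceq n^{\frac{2d}p-1}.
\end{equation}
Hence for $n\geq n_0(d,p,K,\kappa_0)$ the pair $(\sigma^n,b^n)$ is admissible with $2K$ in place of $K$. Since $b^n\to b$ in $\mL^p(T)$, Theorem \ref{Two} shows that $Z^n$ converges in $L^2(\Omega;C([0,T];\mR^{2d}))$. The limit $Z$ is adapted to the completed filtration of $W$.

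The estimate of Corollary \ref{Glob} with $q=1$ passes from $Z^n$ to $Z$ for continuous compactly supported $f$. The occupation measure of $Z$ then has a density in $\mL^{p'}(T)$, so the estimate holds for all Borel $f$. Comparing $b^n$ and $b$ with a continuous compactly supported $f$, we obtain
$$
\limsup_{n\to\infty}\mE\int_0^T|b^n_s(Z^n_s)-b_s(Z_s)|\dif s\preceq\|b-f\|_{\mL^p(T)},
$$
and the right side can be made arbitrarily small. The stochastic integrals converge by \eqref{Sn} and \eqref{Mor}. Thus $Z$ solves \eqref{SDE}.

Theorem \ref{Two} now gives, for $z\neq z'$,
\begin{equation}\label{Flow}
\mE\sup_{t\leq T}|Z_t(z)-Z_t(z')|^q\preceq|z-z'|^q,\qquad q\in\mR.
\end{equation}
Kolmogorov's criterion for $z\mapsto Z_\cdot(z)-Z_\cdot(0)\in C([0,T];\mR^{2d})$ yields a version that is continuous in $(t,z)$. We use this version below.

{\bf (A)} We follow Kunita \cite{Ku}. For $w=(z,z')$ put
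$$
F(w):=\sup_{t\leq T}|Z_t(z)-Z_t(z')|^{-1}.
$$
This is a continuous function of $w$ with values in $(0,\infty]$. At points where it is finite,
$$
|F(w)-F(\bar w)|\leq F(w)F(\bar w)\sup_{t\leq T}\big(|Z_t(z)-Z_t(\bar z)|+|Z_t(z')-Z_t(\bar z')|\big).
$$
Let $Q\subset\mR^{4d}$ be a cube of side $\rho$ on which $|z-z'|\geq\rho$. By \eqref{Flow} and H\"older's inequality, \eqref{Kol} holds with $q=4d+1$ and $L\preceq1/\rho$. Hence $\mE\sup_QF\preceq1/\rho$.

Countably many such cubes cover $\{z\neq z'\}$. So almost surely all the maps $Z_t$, $t\leq T$, are injective. Moreover, the set $\{(z,0):2^j\leq|z|\leq2^{j+1}\}$ is covered by $C(d)$ such cubes of side $2^j/(1+2\sqrt{2d})$. Therefore
$$
\mE\sum_{j\geq0}\ \sup_{2^j\leq|z|\leq2^{j+1}}F(z,0)<\infty,
$$
and almost surely $\inf_{t\leq T}|Z_t(z)-Z_t(0)|\to\infty$ as $|z|\to\infty$. Thus each $Z_t$ is proper and has closed range. It is an open map by invariance of domain. As $\mR^{2d}$ is connected, $Z_t$ is onto, and so it is a homeomorphism.

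{\bf (B)} That \eqref{Flow} implies weak differentiability is known \cite{XZ}; here is a direct argument. We may assume $q\geq2$. For a coordinate vector $e_i$ put
$$
g_k(z):=k\sup_{t\leq T}|Z_t(z+e_i/k)-Z_t(z)|.
$$
By \eqref{Flow}, $\mE g_k(z)^q\preceq1$. So $(g_k)$ is bounded in the reflexive space $L^q(\mP\otimes\e^{-|z|}\dif z)$. By Mazur's lemma, suitable convex combinations $\bar g_k$ of $g_k,g_{k+1},\dots$ converge in this space to some $g$. Along a subsequence, the convergence holds almost everywhere, and also in $L^q_{\rm loc}(\mR^{2d})$ for almost every $\omega$. By Fatou's lemma, $\mE g(z)^q\preceq1$ for a.e. $z$.

For such $\omega$, every $t\leq T$ and every $\varphi\in C_c^\infty(\mR^{2d})$,
$$
\Big|\int Z_t\,\partial_i\varphi\Big|\leq\liminf_k\int g_k|\varphi|\leq\lim_k\int\bar g_k|\varphi|=\int g|\varphi|.
$$
Hence the distribution $\partial_iZ_t$ is a function, and $|\partial_iZ_t|\leq g$ a.e. Represent it by the limit of its averages over small balls, and by $0$ where there is no limit. Then $\sup_{t\leq T}|\partial_iZ_t(z)|\leq g(z)$ at every Lebesgue point of $g$, and (B) follows.

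{\bf (C)} For $n\geq n_0$, apply Theorem \ref{Two} to $Z$ and $Z^n$ and use \eqref{Sn}. For $n<n_0$ the matrix $\sigma^n$ may be degenerate, but it is then enough to bound the left side of (C) by a constant. Such a bound follows from \eqref{SDE}. Indeed, the drift of $Z$ is controlled by Corollary \ref{Glob}, the drift of $Z^n$ by $\|b^n_s\|_\infty\leq\|\varrho_{1/n}\|_{p'}\|b_s\|_p$, and the stochastic integrals by Burkholder's inequality.
\end{proof}

\section{Appendix}

The following lemma is of John--Nirenberg type; compare \cite{Em,Le}. Its proof uses the stopping time device of \cite[Section 1.4]{SV}.

\begin{lemma}\label{JN}
Let $Y$ be a continuous adapted real process, and let $C_0,h_0,\beta>0$. Suppose that for every bounded stopping time $\tau$ and every $h\in(0,h_0]$,
$$
\mP\Big(\sup_{t\leq h}|Y_{\tau+t}-Y_\tau|\geq1\,\Big|\,\sF_\tau\Big)\leq C_0h^\beta\quad\text{a.s.}
$$
Then for all $q,T>0$, the variable $Y^*:=\sup_{t\leq T}|Y_t-Y_0|$ satisfies
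$$
\mE\,\e^{qY^*}\leq C(q,T,C_0,h_0,\beta).
$$
\end{lemma}

\begin{proof}
Let $\eta:=\e^{-q}/4$. Choose $h\leq h_0$ with $C_0h^\beta\leq\eta$, and then $\lambda$ with $\e^{-\lambda h}=\eta$. Put $\tau_0:=0$ and
$$
\tau_{k+1}:=(\tau_k+h)\wedge\inf\{t\geq\tau_k:|Y_t-Y_{\tau_k}|\geq1\}.
$$
By the hypothesis, $\mE(\e^{-\lambda(\tau_{k+1}-\tau_k)}\,|\,\sF_{\tau_k})\leq2\eta$. Hence $\mE\,\e^{-\lambda\tau_k}\leq(2\eta)^k$. Since $Y^*>k$ forces $\tau_k\leq T$, we get $\mP(Y^*>k)\leq\e^{\lambda T}(2\eta)^k$. Therefore
\begin{equation*}
\mE\,\e^{qY^*}\leq1+\sum_{k\geq0}\e^{q(k+1)}\,\mP(Y^*>k)\leq1+2\e^{q+\lambda T}.\qedhere
\end{equation*}
\end{proof}

\end{document}
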